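\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dx}{\,\mathrm{d}x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of metric uniform distribution on analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Moreira proved that if $a_1,\dots,a_k$ are scattered sequences and
$f_1,\dots,f_k$ are non-constant analytic functions, then, under an independence
hypothesis on either family, $(a_1(n)f_1(x),\dots,a_k(n)f_k(x))_{n\in\N}$ is
uniformly distributed modulo $1$ for almost every $x$. We give a short proof which
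uses only Weyl's criterion, calculus and linear algebra. The van der Corput
estimates are replaced by one integration by parts, whose remainder has the same
form as the original integral.

The same lemma confirms their conjecture that a coordinate $g(x)^{b(n)}$ of Koksma
type can be adjoined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of the results}

The metric theory of uniform distribution goes back to Borel's theorem on normal
numbers \cite{Borel}. Weyl \cite{Weyl} generalized it by showing that
$(a(n)x)_{n\in\N}$ is uniformly distributed modulo $1$ for almost every $x$
whenever the numbers $a(n)$ are sufficiently spread out, and Koksma \cite{Koksma}
treated non-linear sequences such as $(x^n)_{n\in\N}$. Recently Bergelson and
Moreira \cite{BM} carried Weyl's theorem over to almost every point of an analytic
curve in $\R^k$. The purpose of this note is to simplify the proof of their result.

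We write $e(y)=\exp(2\pi\mathrm{i}y)$, and $A\ll B$ means that $A$ is at most a
constant multiple of $B$. A sequence in $\R^k$ is \emph{u.d.\ in $\T^k$} if every
box in $[0,1)^k$ is visited by its fractional parts with frequency equal to the
volume of the box. The following is the only fact about this notion that we quote.

\begin{theorem}[Weyl's criterion, \cite{Weyl}]\label{thm_criterion}
A sequence $(x_n)$ in $\R^k$ is u.d.\ in $\T^k$ exactly when
$\frac1N\sum_{n=1}^Ne(v\cdot x_n)\to0$ for all $v\in\Z^k\setminus\{0\}$.
\end{theorem}

The spacing condition used in \cite{BM} is as follows (we read $0^{-\delta}$ as
$\infty$).

\begin{definition}\label{def_scattered}
A sequence $a:\N\to\R$ is \emph{scattered} if to each $\delta\in(0,1]$ there
corresponds an $\epsilon>0$ such that, for all large $N$,
\begin{equation}\label{eq_scattered}
\frac1{N^2}\sum_{1\le m<n\le N}\min\big(1,|a(n)-a(m)|^{-\delta}\big)
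\le(\log N)^{-1-\epsilon}.
\end{equation}
Sequences $a_1,\dots,a_k$ are \emph{jointly scattered} if
$c_1a_1+\dots+c_ka_k$ is scattered for all $c\in\R^k\setminus\{0\}$.
\end{definition}

\begin{theorem}[{Bergelson--Moreira, \cite[Theorem 1.7]{BM}}]\label{thm_main}
Consider scattered sequences $a_1,\dots,a_k$ and non-constant analytic functions
$f_1,\dots,f_k:\R\to\R$, and suppose that one of the following holds:
\begin{enumerate}
\item $a_1,\dots,a_k$ are jointly scattered;
\item $1,f_1,\dots,f_k$ are linearly independent over $\R$.
\end{enumerate}
Then $\big(a_1(n)f_1(x),\dots,a_k(n)f_k(x)\big)_{n\in\N}$ is u.d.\ in $\T^k$ for
almost every $x\in\R$.
\end{theorem}

The second principal result of \cite{BM} adjoins a coordinate of Koksma type when
the $f_i$ are polynomials \cite[Theorem 1.10]{BM}. The general case is posed there
as Conjecture 1.11. Our method proves it with little extra work.

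\begin{theorem}\label{thm_koksma}
Let $a_i$ and $f_i$ be as in Theorem~\ref{thm_main}, let $g:\R\to(1,\infty)$ be
analytic and non-constant, and let $b$ be a scattered sequence with
$b(n)\to\infty$. Then
$\big(g(x)^{b(n)},a_1(n)f_1(x),\dots,a_k(n)f_k(x)\big)_{n\in\N}$ is u.d.\ in
$\T^{k+1}$ for almost every $x\in\R$.
\end{theorem}

\subsection{The method and its sources}

Like \cite{BM}, we follow Weyl's second moment method, which reduces
Theorem~\ref{thm_main} to power decay of the integrals
$\int e(\lambda_1f_1+\dots+\lambda_kf_k)\dx$. This decay is the heart of the
matter. In Wright's appendix to \cite{BM} it is obtained from van der Corput's
higher derivative test, a finite cover of the product of an interval and a sphere,
and a separate computation for the first derivative. The textbook treatment of
curves of finite type \cite[Chapter VIII]{Stein} rests on the same test. That test
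is in turn proved by cutting out, order by order, the sets where a derivative is
small, and applying a first derivative test for monotone $\phi'$ on what is left.

We replace all of this by the inequality
\begin{equation}\label{eq_idea}
\left|\int_J\Theta'(t^2u)\dx\right|\ll\frac1t+\int_J\arctan'(tu')\dx,
\end{equation}
valid when $\Theta$, $\Theta'$ and $u''$ are bounded. It comes from a single
integration by parts. The exponential $e(\cdot)$ is an instance of $\Theta'$, and
so is $\arctan'$. Hence \eqref{eq_idea} can be applied to its own right hand side,
again and again, until one reaches a derivative that is bounded away from zero. No
critical point is located or counted, no monotonicity is used, and the interval is
never cut. The decay exponent obtained from $r$ derivatives is $2^{-r}$ rather than
van der Corput's $1/r$, which costs nothing because \eqref{eq_scattered} is
available for every $\delta$. In addition, a choice of norm takes the place of the
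finite cover, and a choice of linear functional handles hypotheses (1) and (2)
together.

The integration by parts behind \eqref{eq_idea} is not new. Its regularized weight
is familiar from stationary phase \cite[Chapter 8]{BCD}. It was applied to
integrals of $\Theta'(u)$ by Nourdin and Poly \cite[proof of Theorem 3.1]{NP} and
by Kosov \cite[Lemma 4.1]{Kosov1}, whose computation is the closest to ours. Those
two papers bound the remainder with the Carbery--Wright sublevel set inequality;
see also \cite[Section 3]{Kosov2} for a van der Corput theorem for such integrals.
What we add is the observation that the remainder is an integral of the same kind,
so that no sublevel set estimate is needed. We have not found this iteration in the
literature.

\subsection{Structure of the paper}

Section~\ref{sec_lemmas} contains the oscillatory integral estimate and the second
moment argument. In Section~\ref{sec_main} we deduce Theorem~\ref{thm_main}.
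Section~\ref{sec_koksma}, which is not needed for that theorem, contains the proof
of Theorem~\ref{thm_koksma}.

\section{Oscillatory integrals and metric uniform distribution}\label{sec_lemmas}

\subsection{An integration by parts that reproduces itself}

\begin{lemma}\label{lem_osc}
Let $h$ be a smooth real function on a compact interval $J$ of length at most $1$,
and let $r\in\N$. Suppose that $|h''|,\dots,|h^{(r+1)}|\le M$ on $J$, and that for
some $j\in\{1,\dots,r\}$ we have $|h^{(j)}|\ge1/4$ on $J$. Then for all
$\lambda>0$,
\[
\left|\int_Je(\lambda h)\dx\right|\ll\min\big(1,\lambda^{-2^{-r}}\big),
\]
with a constant depending only on $r$ and $M$.
\end{lemma}

\begin{proof}
Let $\Theta:\R\to\C$ be smooth with $|\Theta|\le2$ and $|\Theta'|\le1$, let $u$ be
a smooth real function with $|u''|\le M$ on $J$, and let $t>0$. The weight
$w=u'/(1+(tu')^2)$ satisfies
\[
|w|\le\frac1{2t},\qquad
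|w'|=\frac{|u''|\,|1-(tu')^2|}{(1+(tu')^2)^2}\le\frac{M}{1+(tu')^2}.
\]
By the product rule,
\[
\Theta'(t^2u)=\big(w\,\Theta(t^2u)\big)'-w'\,\Theta(t^2u)
+\frac{\Theta'(t^2u)}{1+(tu')^2}.
\]
Integrating over $J$ and recalling that $\arctan'(y)=1/(1+y^2)$, we get
\begin{equation}\label{eq_step}
\left|\int_J\Theta'(t^2u)\dx\right|\le\frac2t+(2M+1)\int_J\arctan'(tu')\dx.
\end{equation}

The lemma is trivial for $\lambda\le1$, so let $\lambda>1$ and put
$t_\ell=\lambda^{2^{-\ell}}$. Apply \eqref{eq_step} first with
$\Theta=e(\cdot)/(2\pi\mathrm{i})$, $u=h$, $t=t_1$, and then, for
$\ell=1,\dots,j-1$, with $\Theta=\arctan$, $u=h^{(\ell)}$, $t=t_{\ell+1}$. Since
$t_{\ell+1}^2=t_\ell$, each application bounds the integral left by the previous
one. Therefore
\[
\left|\int_Je(\lambda h)\dx\right|
\ll\frac1{t_1}+\dots+\frac1{t_j}+\int_J\frac{\mathrm{d}x}{1+(t_jh^{(j)})^2}
\le\frac{j}{t_j}+\frac{16}{t_j^2}\ll\frac1{t_r}.\qedhere
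\]
\end{proof}

\subsection{From second moments to almost everywhere convergence}

The next lemma is a case of the criterion of Davenport, Erd\H{o}s and LeVeque
\cite{DEL}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem_del}
Let $\phi_1,\phi_2,\dots$ be continuous real functions on a compact interval $J$,
let $b$ be scattered and let $\delta\in(0,1]$. Suppose that, uniformly for all
sufficiently large $m$ and $n$,
\begin{equation}\label{eq_pairs}
\left|\int_Je(\phi_n-\phi_m)\dx\right|\ll\min\big(1,|b(n)-b(m)|^{-\delta}\big).
\end{equation}
Then $F_N:=\frac1N\sum_{n=1}^Ne(\phi_n)$ tends to $0$ almost everywhere on $J$.
\end{lemma}

\begin{proof}
Expanding the square and using \eqref{eq_pairs} and \eqref{eq_scattered} gives
$\int_J|F_N|^2\dx\ll N^{-1}+(\log N)^{-1-\epsilon}$, where $N^{-1}$ accounts for
the diagonal and for the pairs with a small index. Hence $\sum_N|F_N|^2/N$ has a
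finite integral, and so converges almost everywhere. Fix a point where it
converges. As $|F_{N+1}-F_N|\le2/(N+1)$, we have
\[
\big||F_{N+1}|^3-|F_N|^3\big|\le\frac{4}{N+1}\big(|F_N|^2+|F_{N+1}|^2\big),
\]
which is summable. Thus $|F_N|$ has a limit, and the limit is $0$ because
$\sum_N1/N$ diverges.
\end{proof}

\section{Weyl's theorem along analytic curves}\label{sec_main}

\subsection{A norm on the space of phases}

Let $V$ be the real linear span of $f_1',\dots,f_k'$, and fix $x_0\in\R$. The
subspaces $\{u\in V:u(x_0)=\dots=u^{(r-1)}(x_0)=0\}$ decrease with $r$, and by
analyticity their intersection is $\{0\}$. Since $\dim V<\infty$, one of them is
already $\{0\}$. For that $r$,
\[
\|u\|:=\max_{0\le\ell<r}|u^{(\ell)}(x_0)|
\]
is a norm on $V$. Again because $\dim V<\infty$, there is $M\ge1$ such that
\begin{equation}\label{eq_upper}
|u^{(\ell)}(x)|\le M\|u\|\qquad(u\in V,\ 0\le\ell\le r,\ |x-x_0|\le1).
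\end{equation}
Put $J=[x_0-\frac1{2M},x_0+\frac1{2M}]$ and $\delta=2^{-r}$. By \eqref{eq_upper}
and the mean value theorem,
\begin{equation}\label{eq_lower}
\text{each $u\in V$ has a derivative of order $\ell<r$ with }
|u^{(\ell)}|\ge\tfrac12\|u\|\text{ on }J.
\end{equation}
So if $p$ is a real function with $0\ne p'\in V$, then Lemma~\ref{lem_osc} applies
to $h=p/\|p'\|$ and $\lambda=\|p'\|$. It gives
\begin{equation}\label{eq_decay}
\left|\int_Je(p)\dx\right|\ll\min\big(1,\|p'\|^{-\delta}\big)
\qquad\text{uniformly for }p'\in V,
\end{equation}
the case $p'=0$ being trivial.

\subsection{Proof of Theorem~\ref{thm_main}}

Fix $v\in\Z^k\setminus\{0\}$ and set $\phi_n=\sum_{l=1}^kv_la_l(n)f_l$. There are
countably many $v$, and countably many of the intervals $J$ above cover $\R$. By
Weyl's criterion and Lemma~\ref{lem_del}, it is therefore enough to verify
\eqref{eq_pairs} on each $J$, for some scattered sequence $b$.

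Choose $i$ with $v_i\ne0$. Since $f_i'\ne0$, there is a linear functional
$L:V\to\R$ with $L(f_i')=1/v_i$. Under hypothesis (2) the functions
$f_1',\dots,f_k'$ form a basis of $V$, and we require also that $L(f_l')=0$ for
$l\ne i$. The sequence
\[
b(n):=L(\phi_n')=a_i(n)+\sum_{l\ne i}v_lL(f_l')\,a_l(n)
\]
is scattered: under (1) it is a non-trivial combination of $a_1,\dots,a_k$, and
under (2) it equals $a_i$. As $L$ is bounded,
$|b(n)-b(m)|\ll\|\phi_n'-\phi_m'\|$. Hence \eqref{eq_decay}, with
$p=\phi_n-\phi_m$, gives \eqref{eq_pairs}. \qed

\section{A joint extension of the theorems of Weyl and Koksma}\label{sec_koksma}

Adjoining $g^{b(n)}$ introduces an exponential term in the phase. This term is
either negligible or dominant, except on a very short interval.

\begin{proof}[Proof of Theorem~\ref{thm_koksma}]
We apply Weyl's criterion with a non-zero frequency $(v_0,v)\in\Z\times\Z^k$.
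Theorem~\ref{thm_main} covers $v_0=0$, so assume $v_0\ne0$ and set
\[
\phi_n=v_0g^{b(n)}+\sum_{l=1}^kv_la_l(n)f_l.
\]
The zeros of $g'$ are countable, so it suffices to work near a point $x_0$ with
$g'(x_0)\neq0$. Take $V,r,M,J,\delta$ and the norm as in Section~\ref{sec_main},
and shrink $J$ around $x_0$ until $g'$ has no zero on it. Then $G=\log g$ and
$|G'|$ are bounded below on $J$ by a positive constant. By Lemma~\ref{lem_del}, we
need only prove \eqref{eq_pairs} for the given sequence $b$. All constants below
are independent of $m$ and $n$.

For large $m,n$ we may assume by symmetry that $s:=b(n)\ge\sigma:=b(m)\ge0$. We may
also assume $s-\sigma\ge s_0$ for a large constant $s_0\ge2$, since otherwise
\eqref{eq_pairs} is trivial. Write
\[
\phi:=\phi_n-\phi_m=\psi+p,\qquad\psi=v_0(g^s-g^\sigma),\qquad p'\in V,
\qquad P=\|p'\|.
\]
As $s\ge s-\sigma$, it is enough to show $|\int_Je(\phi)\dx|\ll s^{-\delta}$.

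The quotient $(g^y)^{(\ell)}/g^y$ is a polynomial of degree at most $\ell$ in $y$,
with coefficients bounded on $J$. Moreover $\sigma\le s-1$. Thus, on $J$,
\begin{equation}\label{eq_psi}
|\psi^{(\ell)}|\ll s^\ell g^s\quad(1\le\ell\le r+1),\qquad
|\psi'|\ge|v_0G'|\,(1-g^{-1})\,sg^s\gg sg^s.
\end{equation}
Since $g$ is monotone on $J$, the conditions
\[
g^s\le Ps^{-r-2},\qquad Ps^{-r-2}<g^s<P,\qquad g^s\ge P
\]
divide $J$ into three possibly empty intervals $J_1,J_2,J_3$.

If $J_1$ is non-empty then $P\ge s$. On $J_1$, \eqref{eq_psi} gives
$|\psi^{(\ell)}|\ll P/s$, and so $|\psi^{(\ell)}|\le P/4$ for $1\le\ell\le r+1$
once $s_0$ is large. By \eqref{eq_upper} and \eqref{eq_lower} with $u=p'$, the
function $h=\phi/P$ satisfies the hypotheses of Lemma~\ref{lem_osc} on $J_1$, with
$M+1$ in place of $M$. The integral over $J_1$ is therefore
$\ll P^{-\delta}\le s^{-\delta}$.

On $J_2$ the function $sG$ varies by at most $(r+2)\log s$. So $J_2$ has length
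$\ll(\log s)/s\ll s^{-\delta}$, because $\delta\le1/2$.

On $J_3$ we have $|p'|,|p''|\le MP\le Mg^s$ by \eqref{eq_upper}. For large $s_0$,
\eqref{eq_psi} then gives $|\phi'|\gg sg^s$ and $|\phi''|\ll s^2g^s$. Writing
$e(\phi)=(e(\phi))'/(2\pi\mathrm{i}\phi')$ and integrating by parts, we find
\[
\left|\int_{J_3}e(\phi)\dx\right|
\ll\sup_{J_3}\frac1{|\phi'|}+\int_{J_3}\frac{|\phi''|}{|\phi'|^2}\dx
\ll\frac1s+\sup_Jg^{-s}\ll\frac1s.
\]
Adding the three contributions completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier analysis and nonlinear partial differential equations},
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BM}
V.~Bergelson and J.~Moreira,
\emph{Metric uniform distribution on analytic curves},
with an appendix by J.~Wright, arXiv:2509.06909 (2025).

\bibitem{Borel}
\'E.~Borel,
\emph{Les probabilit\'es d\'enombrables et leurs applications arithm\'etiques},
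Rend. Circ. Mat. Palermo \textbf{27} (1909), 247--271.

\bibitem{DEL}
H.~Davenport, P.~Erd\H{o}s and W.~J.~LeVeque,
\emph{On Weyl's criterion for uniform distribution},
Michigan Math. J. \textbf{10} (1963), 311--314.

\bibitem{Koksma}
J.~F.~Koksma,
\emph{Ein mengentheoretischer Satz \"uber die Gleichverteilung modulo Eins},
Compositio Math. \textbf{2} (1935), 250--258.

\bibitem{Kosov1}
E.~D.~Kosov,
\emph{Fractional smoothness of images of logarithmically concave measures under
polynomials}, arXiv:1605.00162 (2016).

\bibitem{Kosov2}
E.~Kosov,
\emph{Oscillatory integrals with polynomial phase and regularity of distributions},
arXiv:2511.02679 (2025).

\bibitem{NP}
I.~Nourdin and G.~Poly,
\emph{Convergence in total variation on Wiener chaos},
Stochastic Process. Appl. \textbf{123} (2013), 651--674; arXiv:1205.2682.

\bibitem{Stein}
E.~M.~Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory
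integrals}, Princeton University Press, 1993.

\bibitem{Weyl}
H.~Weyl,
\emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins},
Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
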